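# Effectivity of multiple ∞-categories in every ∞-topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton proved that generalized double ∞-categories with enough companions are equivalent to surjective filtrations of higher categories. We extend this theorem to any finite number of directions, remove its completeness hypothesis, and prove it in every ∞-topos. We also determine the essential image of the Gaitsgory–Rozenblyum cubes functor in every dimension.

## 1. Introduction

Throughout, "$n$-category" means $(\infty,n)$-category, and $\otimes$ is the Gray tensor product. A functor is *$0$-surjective* if it is essentially surjective on objects. It is *$s$-surjective* if it is moreover $(s-1)$-surjective on all homs.

### Previous results

By work of Rezk and Lurie, groupoid objects in an ∞-topos are effective [HTT]. Ayala and Francis [AF] identified Segal presheaves on $\Theta_m$ with flagged $m$-categories. The strongest higher-categorical effectivity theorem I know of is due to Loubaton.

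**Theorem L** ([L, Construction 3.3.3, Theorem 3.5.5]). *Let $n,m\in\mathbb N\cup\{\omega\}$. Realization and the directed Čech nerve form an adjunction between Segal functors $\Theta_m^{op}\to n\mathrm{Cat}$ and sequences $A_0\to A_1\to\cdots$, indexed by the integers $t\le m$, in which $A_t$ is an $(n+t)$-category. It restricts to an equivalence between the accompanied Segal functors and the sequences in which every $A_t\to A_{t+1}$ is $t$-surjective.*

Theorem L has three restrictions. Its objects have only two directions, they must be complete in the first direction, and they are valued in spaces.

A related problem concerns the cubes functor of [GR],
$$\mathrm{Cb}_r(A)([p_1],\dots,[p_r])=\mathrm{Map}([p_1]\otimes\dots\otimes[p_r],A).$$
It is fully faithful on $r$-categories, by Abellán [Ab] for $r=2$ and by Loubaton [L, 3.4.22] in general. For $r=2$, Loubaton identified its image [L, 3.4.23], and Loubaton and Ruit proved a universal property [LR]. Keidar and Neuhauser [KN] give a cubical model in which connections are part of the structure, following the strict theory of [ABS]. They announce that forthcoming work will extend the results on $\mathrm{Cb}_2$ to all $r$. I know of no available proof identifying the image for $r\ge3$.

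### New results

Fix a *shape* $\mathbf m=(m_1,\dots,m_r)$ with $m_k\in\mathbb N\cup\{\omega\}$. Let $P_{\mathbf m}$ be the poset of $\mathbf i\in\mathbb N^r$ with $i_k\le m_k$, and put $|\mathbf i|=\sum i_k$. For $\mathbf i\ne0$, let $\mathbf i^-$ be obtained by lowering the first nonzero entry of $\mathbf i$ by one.

A *filtration* is a functor $A:P_{\mathbf m}\to\omega\mathrm{Cat}$. It is *surjective* if $A_{\mathbf i^-}\to A_{\mathbf i}$ is $(|\mathbf i|-1)$-surjective for all $\mathbf i\neq0$.

**Theorem A.** *For every $r$, $\mathbf m$ and $n\in\mathbb N\cup\{\omega\}$, the realization*
$$|D|_{\mathbf i}=\int^{a_1\in\Theta_{i_1},\dots,a_r\in\Theta_{i_r}}D(a_1,\dots,a_r)\otimes a_1\otimes\dots\otimes a_r$$
*is an equivalence between:*

1. *functors $D:(\Theta_{m_1}\times\dots\times\Theta_{m_r})^{op}\to n\mathrm{Cat}$ that are Segal in each variable and accompanied (Definition 3.1);*
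2. *surjective filtrations in which $A_{\mathbf i}$ is an $(n+|\mathbf i|)$-category.*

*Its inverse is the multiple Čech nerve $N$ of §3.*

Theorem L is the case $r=1$. The case $r=2$, $n=0$ removes its completeness hypothesis: arbitrary Segal presheaves on $\Theta_{m_1}\times\Theta_{m_2}$ that satisfy Loubaton's companion condition are equivalent to surjective bifiltrations with $A_{ij}$ an $(i+j)$-category.

For example, double Segal spaces with companions are equivalent to commutative squares
$$\begin{array}{ccc}A_{00}&\to&A_{01}\\ \downarrow&&\downarrow\\ A_{10}&\to&A_{11}\end{array}$$
with these dimensions, in which both maps out of $A_{00}$ are $0$-surjective and $A_{01}\to A_{11}$ is $1$-surjective.

**Theorem B.** *Theorem A holds for sheaves on any ∞-topos, where companions and preimages of cells are required to exist locally. No hypercompleteness is assumed.*

Theorem B strengthens Theorem L even for $r=1$.

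**Theorem C.** *Let $r\ge2$. A presheaf $X$ on $\Delta^r$ is $\mathrm{Cb}_r(A)$ for an $r$-category $A$ if and only if:*

1. *$X$ is a complete Segal space in each variable;*
2. *for each $1\le j<r$, and each choice of $[0]$ or $[1]$ for the variables other than $j,j+1$, the resulting double Segal space has the property that every vertical arrow has a companion and every horizontal arrow is a companion.*

Theorem L is an input to all three proofs. There are two obstacles to iterating it. First, realization does not preserve pullbacks, so realizing one direction can destroy the Segal condition in the others. Proposition 4.3 shows that companions prevent this. Second, the direct analogue of Loubaton's recursive companion condition is too weak in three directions (Example 7.1).

## 2. Preliminaries

### Higher categories

Let $\Theta_m\subset\Theta$ be the category of globular sums of dimension at most $m$. Write $\Sigma$ for suspension and $[a,q]$ for the wedge of $q$ copies of $\Sigma a$. Write $\iota_p:\partial\mathbf D_p\to\mathbf D_p$ for the boundary inclusion of the $p$-globe.

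A presheaf $X$ on $\Theta_m$ is *Segal* if it sends the decomposition of each globular sum into globes to a limit. For finite $m\ge1$, this is equivalent to the following two conditions.

- **(S1)** $X(\Sigma a_1\vee\dots\vee\Sigma a_q)\simeq X(\Sigma a_1)\times_{X([0])}\dots\times_{X([0])}X(\Sigma a_q)$.
- **(S2)** $a\mapsto X(\Sigma a)$ is Segal on $\Theta_{m-1}$.

Let $\mathcal F$ be the ∞-category of Segal presheaves of spaces on $\Theta$, and $\mathcal C=\omega\mathrm{Cat}\subset\mathcal F$ that of the complete ones. For objects $x,y$ of $X\in\mathcal F$, the space $\hom_X(x,y)(a)$ is the fibre of $X(\Sigma a)\to X([0])^2$ over $(x,y)$.

We write $\tau_k$ for the $k$-core, with $\tau_{-1}=\emptyset$. We write $(-)^\circ$ for the duality reversing cells of all dimensions.

We use the following facts. The numbers refer to [L]; for the first, see also [C].

- **(G1)** $\otimes$ is a biclosed monoidal structure on $\mathcal C$ with unit $[0]$, and $(U\otimes V)^\circ\simeq U^\circ\otimes V^\circ$ (1.4.15, 1.4.18).
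- **(G2)** $\Sigma U$ is obtained naturally from $U\otimes[1]$, and also from $[1]\otimes U^\circ$, by collapsing each of the two ends to a point (1.4.16, 1.4.17).
- **(G3)** $\Sigma U\otimes\Sigma V$ is naturally the pushout of the following span (1.4.22):
$$(\Sigma U\vee\Sigma V)\sqcup_{\partial[1]}(\Sigma V\vee\Sigma U)\longleftarrow\Sigma(U\otimes\partial[1]\otimes V)\longrightarrow\Sigma(U\otimes[1]\otimes V).$$
- **(G4)** A globular sum $a$ is a finite cell complex in $\mathcal C$, with one cell for each element of its generating globular set, and $\tau_ka$ is its $k$-skeleton.

The standard fact (G4) follows by induction from $\tau_k(\bigvee\Sigma a_l)=\bigvee\Sigma\tau_{k-1}a_l$. It implies that $\tau_k$ sends globular decompositions to colimits.

**Lemma 2.1.** *The pushout product $\iota_p\hat\otimes\iota_q$ is a cobase change of $\iota_{p+q}$.*

*Proof.* Induct on $p+q$. The cases $p=0$ and $q=0$ are trivial.

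The left term in (G3) is a colimit of functors that each depend on at most one of $U,V$. It therefore contributes an equivalence to any pushout product. Hence $\Sigma f\hat\otimes\Sigma g$ is a cobase change of $\Sigma(f\hat\otimes\iota_1\hat\otimes g)$. Take $f=\iota_{p-1}$ and $g=\iota_{q-1}$, and apply the induction hypothesis to $(p-1,1)$ and $(p,q-1)$. ∎

The definition of $s$-surjectivity makes sense in $\mathcal F$, where surjectivity on objects means surjectivity on $\pi_0X([0])$. In $\mathcal C$ it agrees with Loubaton's definition by [L, 3.4.9].

A map in $\mathcal F$ is *$s$-fully faithful* if it is an equivalence on all $s$-fold iterated homs. A *$0$-equivalence* is an equivalence. For $s>0$, an *$s$-equivalence* is a map that is surjective on objects and an $(s-1)$-equivalence on homs.

**Lemma 2.2.**

1. *A map is $s$-surjective if and only if all lifting problems against $\iota_0,\dots,\iota_s$ have solutions. This depends only on its restriction to $\Theta_s$.*
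2. *The $s$-equivalences are closed under composition, base change and coproducts. They are $t$-surjective for all $t$.*
3. *If $f$ and $gf$ are $s$-equivalences, so is $g$. The same holds for $s$-surjections.*
4. *An $s$-equivalence between objects of $\mathcal C$ is an equivalence.*

*Proof.* Each part follows by induction on $s$, passing to homs. For (3), every pair of objects in the source of $g$ lifts along $f$. For (4), a fully faithful and essentially surjective functor is an equivalence. ∎

### Companions

In a double Segal space $Z_{p,q}$, the variable $p$ is vertical and $q$ is horizontal. Write $Z(u,w;l,h)$ for the space of squares with top $u$, bottom $w$, left side $l$ and right side $h$. Write $\beta\cdot\alpha$ for the vertical composite with $\alpha$ on top, and $\alpha|\beta$ for the horizontal composite with $\alpha$ on the left.

A *companion* of a vertical arrow $g:x\to y$ is a horizontal arrow $\bar g:x\to y$ together with squares
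$$\psi\in Z(1_x,\bar g;1_x,g),\qquad \phi\in Z(\bar g,1_y;g,1_y)$$
such that $\phi\cdot\psi\simeq1_g$ and $\psi|\phi\simeq1_{\bar g}$ relative to the boundary. Companions are preserved by all maps of double Segal spaces, and by reversing both directions.

Put $\mathrm{Sq}=\mathrm{Cb}_2$. Then $\mathrm{Sq}([1])_{p,q}$ is the set of monotone maps $[p]\times[q]\to[1]$. The squares $\min$ and $\max$ give its nontrivial vertical arrow a companion. By functoriality, every vertical arrow of any $\mathrm{Sq}(A)$ has the same $1$-cell of $A$ as a companion.

We use two theorems of Ruit [R, Theorems A and B].

- **(R1)** A companion pair in a double Segal space $Z$ extends to a map $\mathrm{Sq}([1])\to Z$.
- **(R2)** If $Z$ is complete in the vertical variable, the space of such maps extending a given vertical arrow is empty or contractible.

The next lemma is the usual argument of [Sh, Theorem 4.1]. It needs no completeness.

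**Lemma 2.3.** *Let $g$ have a companion, and let $u$ be a horizontal arrow ending at the source of $g$. Put $\gamma=1_u|\psi$. For all compatible $w,l,h$, precomposition with $\gamma$ is an equivalence*
$$Z(\bar gu,w;l,h)\to Z(u,w;l,hg).$$

*Proof.* Define a map in the other direction by $G(\beta)=\beta|(1_h\cdot\phi)$. Interchange gives
$$G(\alpha\cdot\gamma)\simeq(\alpha|1_h)\cdot(1_u|\psi|\phi)\simeq\alpha,\qquad G(\beta)\cdot\gamma\simeq(\beta\cdot1_u)|(1_h\cdot\phi\cdot\psi)\simeq\beta.$$
These homotopies are natural in $\alpha$ and $\beta$, and lie over paths of boundaries that do not depend on $\alpha$ or $\beta$. So both composites are equivalences. ∎

## 3. Multiple categories and their nerves

A *multiple Segal space* of shape $\mathbf m$ is a presheaf $D(a_0,a_1,\dots,a_r)$ on $\Theta\times\Theta_{m_1}\times\dots\times\Theta_{m_r}$ that is Segal in each variable. We also view it as an $\mathcal F$-valued functor of $a_1,\dots,a_r$. It is a *multiple category* if this functor takes values in $\mathcal C$.

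Write $\mathrm{Mult}_{\mathbf m}$ and $\mathrm{Filt}_{\mathbf m}$ for the ∞-categories of multiple categories and of filtrations. Let $e_1,\dots,e_r$ be the standard basis of $\mathbb N^r$, and put $e_0=0$ and $m_0=\omega$.

An *object* of $D$ is a point of $D([0],\dots,[0])$. For objects $x,y$ and a direction $k$ with $m_k\ge1$, define $\hom^k_D(x,y)(a_0,\dots,a_r)$ to be the fibre over $(x,y)$ of
$$D(a_0,\dots,a_{k-1},\Sigma a_k,a_{k+1}^\circ,\dots,a_r^\circ)\to D(a_0,\dots,a_{k-1},[0],a_{k+1}^\circ,\dots,a_r^\circ)^2.$$
This is a multiple Segal space of shape $\mathbf m-e_k$. We use the same formula for presheaves that are not Segal.

For $j<k$, let $D\langle j,k\rangle$ be the double Segal space obtained by putting $[p]$ in slot $j$, $[q]$ in slot $k$ and $[0]$ elsewhere. Define the Segal space $D\langle k\rangle$ similarly.

**Definition 3.1.** If $r=0$, every $D$ is *accompanied*. If $r\ge1$, $D$ is *accompanied* if:

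- **(A1)** $D(-,b)$ is accompanied for every $b\in\Theta_{m_r}$.
- **(A2)** Let $0\le j<r$, $t\ge0$ and $r\ge k_1\ge\dots\ge k_t\ge j$. Let $D'$ be obtained from $D$ by applying $\hom^{k_1}$, then $\hom^{k_2}$, and so on, at arbitrary objects. Whenever $D'\langle j,r\rangle$ is defined, each of its vertical arrows has a companion.

For $r=1$, (A1) is empty, and (A2) is Loubaton's condition in the form given in [L, Remark 3.3.9].

If $D$ is constant in $a_0$, all conditions with $j=0$ are automatic, because the vertical arrows involved are identities. So for $r=2$ and $n=0$ we again obtain Loubaton's condition, now without completeness.

### The nerve

For $a=(a_0,\dots,a_r)$, define a filtration $T(a)$ and the *nerve* of a filtration $A$ by
$$T(a)_{\mathbf i}=a_0\otimes\tau_{i_1}a_1\otimes\dots\otimes\tau_{i_r}a_r,\qquad NA(a)=\mathrm{Map}(T(a),A).$$
By (G1) and (G4), $NA$ is a multiple category. The realization is left adjoint to $N$, since it preserves colimits and sends the generator indexed by $a$ to $T(a)$.

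This adjunction is defined on all $\mathcal C$-valued functors, Segal or not. By associativity of $\otimes$, it is the composite of the adjunction for the first $r-1$ variables and the adjunction for the last. Writing indices as $(\mathbf i,t)$, this means:

$$NA(-,b)=N(B(b)),\quad\text{where }B_{\mathbf i}=N(A_{\mathbf i,\bullet});\tag{1}$$

$$|D|_{\mathbf i,\bullet}=|B_{\mathbf i}|,\quad\text{where }B(b)=|D(-,b)|.\tag{2}$$

By Theorem L and induction, $N$ and $|-|$ respect the dimension bounds of Theorem A on all objects. It therefore suffices to treat $n=\omega$.

For objects $x,y$ of $A_0$, put $\hom^k_A(x,y)_{\mathbf i}=\hom_{A_{\mathbf i+e_k}}(x,y)$.

**Lemma 3.2.** *There is a natural equivalence $\hom^k_{NA}(x,y)\simeq N\hom^k_A(x,y)$.*

*Proof.* By (G1) and both parts of (G2), collapsing the two ends of $U\otimes\Sigma V\otimes W^\circ$ gives $\Sigma(U\otimes V\otimes W)$. Also $\tau_i\Sigma a=\Sigma\tau_{i-1}a$.

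Hence $\hom^k_{NA}(x,y)(a)$ is the space of bipointed maps to $(A,x,y)$ from the filtration $\mathbf i\mapsto\Sigma T(a)_{\mathbf i-e_k}$. Here a term of $T(a)$ with a negative index is empty. The adjunction between $\Sigma$ and $\hom$ identifies this space with $\mathrm{Map}(T(a),\hom^k_A(x,y))$. ∎

### Flags

Let $\mathbf i\in P_{\mathbf m}$ and $s=|\mathbf i|$. Let $0=\mathbf i(0)<\dots<\mathbf i(s)=\mathbf i$ be the chain with $\mathbf i(t-1)=\mathbf i(t)^-$. As in [AF], define
$$\Phi_{\mathbf i}A(a)=\mathrm{Map}\big((\tau_0a\to\dots\to\tau_{s-1}a\to a),\ (A_{\mathbf i(0)}\to\dots\to A_{\mathbf i(s)})\big).$$
By (G4), this is a limit-preserving functor $\Phi_{\mathbf i}:\mathrm{Filt}_{\mathbf m}\to\mathcal F$. It comes with a natural map $\pi:\Phi_{\mathbf i}A\to A_{\mathbf i}$, which is an equivalence for $\mathbf i=0$.

**Lemma 3.3.** *Let $k$ be the position of the last nonzero entry of $\mathbf i$, with $k=0$ if $\mathbf i=0$.*

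1. *Naturally, $\Phi_{\mathbf i}A|_\Delta\simeq NA\langle k\rangle$ and $\hom_{\Phi_{\mathbf i}A}(x,y)\simeq\Phi_{\mathbf i-e_k}\hom^k_A(x,y)$.*
2. *The map $\pi$ is $s$-fully faithful. If $A$ is surjective, it is an $s$-equivalence.*
3. *If $N$ inverts $\sigma:A\to A'$, so does $\Phi_{\mathbf i}$. If moreover $A$ and $A'$ are surjective, then $\sigma$ is an equivalence.*

*Proof.* (1) This is clear for $s=0$. For $s>0$ we have $\mathbf i(1)=e_k$. Both Segal spaces then send $[p]$ to the space of maps from $(\tau_0[p]\to[p])$ to $(A_0\to A_{e_k})$.

Since $\tau_t\Sigma=\Sigma\tau_{t-1}$, the hom of $\Phi_{\mathbf i}A$ is given by the same construction applied to the chain
$$\hom_{A_{\mathbf i(1)}}(x,y)\to\dots\to\hom_{A_{\mathbf i(s)}}(x,y).$$
This is the chain that defines $\Phi_{\mathbf i-e_k}\hom^k_A(x,y)$.

(2) After passing to homs $s$ times, the chain has one term and $\pi$ becomes an equivalence. If $A$ is surjective, the $t$-th arrow of the chain, counted from $0$, is $t$-surjective. This property makes $\pi$ surjective on objects, and it passes to the chain of homs. Induct on $s$.

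(3) We show that $\Phi_{\mathbf i}\sigma$ is an equivalence on $p$-cells by induction on $p$, for all shapes, $\sigma$ and $\mathbf i$ at once. For $p=0$ use (1). For $p>0$, work fibrewise over pairs of objects. By Lemma 3.2, $N$ inverts the map induced by $\sigma$ on $\hom^k$, so (1) and the induction hypothesis apply.

The last assertion follows from (2) and Lemma 2.2(3),(4). ∎

**Proposition 3.4.** *The nerve of a surjective filtration is accompanied.*

*Proof.* Induct on $r$.

*(A1).* By (1), it suffices to show that $B(b)$ is surjective. Let $\mathbf i\neq0$ and $p<|\mathbf i|$. A lifting problem of $\iota_p$ against $B_{\mathbf i^-}(b)\to B_{\mathbf i}(b)$ transposes to one of $\iota_p\otimes\tau_\bullet b$ against $A_{\mathbf i^-,\bullet}\to A_{\mathbf i,\bullet}$.

By (G4), we can solve it one cell of $b$ at a time. A $t$-cell is attached freely in filtration degree $t$. It therefore poses a lifting problem of $\iota_p\hat\otimes\iota_t$ against $A_{\mathbf i^-,t}\to A_{\mathbf i,t}$. This last map is $(|\mathbf i|+t-1)$-surjective, so Lemma 2.1 provides a lift.

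*(A2).* Put $\mathbf d=e_{k_1}+\dots+e_{k_t}$. By Lemma 3.2, $D'=NA'$, where $A'_{\mathbf i}$ is a $t$-fold hom of $A_{\mathbf d+\mathbf i}$.

The map $A'_{e_r}\to A'_{e_j+e_r}$ is $1$-surjective. Indeed, for $j=0$ it is the identity. For $j>0$ we have $|\mathbf d|=t$ and $(\mathbf d+e_j+e_r)^-=\mathbf d+e_r$, so it is a $t$-fold hom of a $(t+1)$-surjection.

Evaluation at $e_j+e_r$ gives a map $D'\langle j,r\rangle\to\mathrm{Sq}(A'_{e_j+e_r})$. By the definition of $N$, the horizontal arrows of the source between given objects are the $1$-cells of $A'_{e_r}$ between them. The map is an equivalence on squares with prescribed boundary.

The image of a vertical arrow has a companion in the target. Lift this horizontal arrow by $1$-surjectivity. The two squares and the two identities then lift as well. ∎

## 4. Companions make completion preserve the Segal condition

For $Y$ of shape $(m)$, write $Y(b)\in\mathcal F$ for its value at $b\in\Theta_m$, and $Y_q=Y([q])$.

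**Lemma 4.1.** *Let $Y\to Y'$ be a map of multiple Segal spaces of shape $(1)$ such that $Y_0\to Y_0'$ is an $s$-equivalence. If $Y$ is accompanied, so is $Y'$.*

*Proof.* By Lemma 2.2(2), the objects defining an iterated $\hom^0$ of $Y'$ lift to $Y$, and so does any vertical arrow of that iterated hom. Maps preserve companions. ∎

In the next two statements, $E$ is not assumed to be Segal.

**Lemma 4.2.** *Let $Y$ be an accompanied multiple Segal space of shape $(1)$. Let $E:\Delta^{op}\to\mathcal C$ be a functor, and let $\pi:Y\to E$ be a levelwise $s$-equivalence. Then*
$$\rho:Y_1\to Y_0^2\times_{E_0^2}E_1$$
*is an $s$-equivalence.*

*Proof.* Induct on $s$, the case $s=0$ being trivial. Write $u_0,u_1$ for the endpoints of an object $u$ of $Y_1$.

*Step 1: $\rho$ is an $(s-1)$-equivalence on homs.* We use a construction from [L, §3.2]. For objects $u,w$ of $Y_1$, put
$$Y^{u,w}_q=\coprod_{\theta:[q]\to[1]}\hom_{Y_q}(\theta^*u,\theta^*w),$$
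and define $E^{u,w}$ likewise. Homs preserve pullbacks, so $Y^{u,w}$ is Segal. The map $Y^{u,w}\to E^{u,w}$ is a levelwise $(s-1)$-equivalence.

Reverse the variable $q$. The summands with $\theta$ constant then form $\hom^0_Y(u_0,w_0)\sqcup\hom^0_Y(u_1,w_1)$. This is accompanied, and it contains everything in degree $0$. By Lemma 4.1, the reverse of $Y^{u,w}$ is accompanied.

The conclusion of the lemma is invariant under reversal, so the induction hypothesis applies to $Y^{u,w}\to E^{u,w}$. The summand $\theta=\mathrm{id}$ of the resulting $(s-1)$-equivalence is the map induced by $\rho$ on homs from $u$ to $w$.

*Step 2: companion squares over equivalences become invertible.* Let $g:u_1\to y$ be a $1$-cell of $Y_0$ such that $\pi g$ is invertible. Let $\gamma:u\to\bar gu$ be the $1$-cell of $Y_1$ from Lemma 2.3. We show that $\pi\gamma$ is invertible in $E_1$.

Fix an object $w$ of $Y_1$, and put
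$$M=\hom_{Y_1}(u,w),\qquad K=\hom_{Y_0}(u_0,w_0)\times\hom_{Y_0}(u_1,w_1).$$
Define $M',K'$ in the same way with $\bar gu$ in place of $u$. Let hats denote the corresponding objects for $E$.

For $a\in\Theta$, the double Segal space $(p,q)\mapsto Y([a,p],[q])$ receives a map from $Y\langle0,1\rangle$. Applying Lemma 2.3 to it, for every $a$, shows that precomposition with $\gamma$ gives $M'\simeq K'\times_KM$.

By Step 1, $M\to K\times_{\hat K}\hat M$ is an $(s-1)$-equivalence. Hence so is its base change $M'\to K'\times_{\hat K}\hat M$.

Since $\pi g$ is invertible, $\hat K'\to\hat K$ is an equivalence. So $K'\to\hat K$ is an $(s-1)$-equivalence, and so is its base change $K'\times_{\hat K}\hat M\to\hat M$.

Thus $M'\to\hat M$ is an $(s-1)$-equivalence. It factors through the $(s-1)$-equivalence $M'\to\hat M'$. By Lemma 2.2(3),(4), the map $(\pi\gamma)^*:\hat M'\to\hat M$ is an equivalence. Every object of $E_1$ is equivalent to some $\pi w$, so $\pi\gamma$ is invertible by the Yoneda lemma.

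Reversing both directions in Lemma 2.3, the same argument gives a dual statement. If $f:x\to u_0$ has $\pi f$ invertible, then the $1$-cell $\phi|1_u:u\bar f\to u$, which lies over $(f,1)$, becomes invertible in $E_1$.

*Step 3: $\rho$ is surjective on objects.* The map $Y_1\to E_1$ is surjective on objects. So any object of the target of $\rho$ is represented by objects $x,y$ of $Y_0$, an object $u$ of $Y_1$, and paths $\alpha:\pi x\simeq\pi u_0$ and $\beta:\pi u_1\simeq\pi y$.

Lift the $1$-cell determined by $\beta$ to $g:u_1\to y$. By Step 2 and completeness, $\pi\gamma$ gives a path $\pi u\simeq\pi(\bar gu)$ over $(1,\beta)$. Replacing $u$ by $\bar gu$, we may assume that $u_1=y$ and that $\beta$ is constant.

The dual statement removes $\alpha$ in the same way. The given object is then $\rho(u)$. ∎

**Proposition 4.3.** *Let $Y$ be an accompanied multiple Segal space of shape $(m)$. Let $E:\Theta_m^{op}\to\mathcal C$ be a functor, and let $\pi:Y\to E$ be a levelwise $s$-equivalence. Then $E$ is Segal and accompanied. If $m\ge1$, each map $\hom^1_Y(x,y)\to\hom^1_E(\pi x,\pi y)$ is a levelwise $s$-equivalence.*

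*Proof.* All assertions can be checked on finite-dimensional restrictions. We therefore assume $m$ finite and induct on $m$. The case $m=0$ is trivial.

For $a\in\Theta_{m-1}$, the Segal object $Y([a,\bullet])$ receives a map from $Y_\bullet$ that is the identity in degree $0$. It is accompanied by Lemma 4.1. By Lemma 4.2,
$$\rho_a:Y(\Sigma a)\to Y_0^2\times_{E_0^2}E(\Sigma a)$$
is an $s$-equivalence. Taking fibres proves the assertion about $\hom^1$. By induction on $m$, every $\hom^1$ of $E$ is Segal and accompanied.

*(S1).* Let $b=\Sigma a_1\vee\dots\vee\Sigma a_q$ and $Q=E(\Sigma a_1)\times_{E_0}\dots\times_{E_0}E(\Sigma a_q)$. Consider
$$Y(b)\to Y_0^{q+1}\times_{E_0^{q+1}}Q\to Q.$$
Since $Y$ is Segal, the first map is a composite of base changes of the $\rho_{a_l}$. The second is a composite of base changes of $Y_0\to E_0$. So $Y(b)\to Q$ is an $s$-equivalence. By Lemma 2.2(3),(4), $E(b)\to Q$ is an equivalence.

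In particular $E_\bullet$ is Segal, and it is accompanied by Lemma 4.1.

*(S2).* Let $a=\operatorname{colim}_\lambda\mathbf D_{t_\lambda}$ be the globular decomposition of $a\in\Theta_{m-1}$. Consider the map of simplicial Segal objects
$$E([a,\bullet])\to\lim_\lambda E([\mathbf D_{t_\lambda},\bullet]).$$
Both sides receive a map from $E_\bullet$ that is the identity in degree $0$, so both are accompanied. By Theorem L, the displayed map is the nerve of a map of surjective filtrations $(E_0\to G)\to(E_0\to G')$.

The displayed map is an equivalence on the fibres of degree $1$ over $E_0^2$, because every $\hom^1$ of $E$ is Segal. By Lemma 3.2, $G\to G'$ is fully faithful. It is also surjective on objects, so it is an equivalence. Evaluating at $[1]$ gives (S2).

Thus $E$ is Segal. It is accompanied because $E_\bullet$ and all its $\hom^1$ are. ∎

## 5. Proof of Theorem A

We induct on $r$. The case $r=0$ is trivial, and $r=1$ is Theorem L.

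It suffices to prove that for accompanied $D$, the unit $D\to N|D|$ is an equivalence and $|D|$ is surjective. Indeed, let $A$ be surjective. Then $NA$ is accompanied by Proposition 3.4. By the triangle identity, $N$ inverts the counit $|NA|\to A$. So the counit is an equivalence by Lemma 3.3(3).

Let $D$ be accompanied, and put $B(b)=|D(-,b)|$. By (A1) and induction, $B(b)$ is surjective and $D(-,b)\simeq NB(b)$. For an index $\mathbf i$ in the first $r-1$ directions, put
$$Y_{\mathbf i}(b)=\Phi_{\mathbf i}B(b).$$
By Lemma 3.3(2), $Y_{\mathbf i}\to B_{\mathbf i}$ is a levelwise $|\mathbf i|$-equivalence.

**Step 1: $Y_{\mathbf i}$ is Segal.** Since $D$ is Segal and $N$ preserves limits, $N$ inverts the Segal maps of $b\mapsto B(b)$. So does $\Phi_{\mathbf i}$, by Lemma 3.3(3). As $\Phi_{\mathbf i}$ preserves limits, the claim follows.

**Step 2: $Y_{\mathbf i}$ is accompanied.** Let $F$ be any filtration-valued functor of $b$, and apply $N$ and $\Phi_{\mathbf i}$ to it levelwise. Let $k$ be as in Lemma 3.3. We have three identifications.

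- Let $F'(b)$ be the fibre of $F(\Sigma b)\to F([0])^2$ over $(x,y)$. By preservation of limits,
$$\hom^1_{\Phi_{\mathbf i}F}(x,y)=\Phi_{\mathbf i}F',\qquad\hom^r_{NF}(x,y)=NF'.$$
- Let $F''(b)=\hom^k_{F(b^\circ)}(x,y)$. By Lemmas 3.3(1) and 3.2,
$$\hom^0_{\Phi_{\mathbf i}F}(x,y)=\Phi_{\mathbf i-e_k}F'',\qquad\hom^k_{NF}(x,y)=NF''.$$
- By Lemma 3.3(1), $(\Phi_{\mathbf i}F)\langle0,1\rangle=(NF)\langle k,r\rangle$.

Write $\mathbf i=e_{k_1}+\dots+e_{k_{|\mathbf i|}}$ with $k_1\ge k_2\ge\cdots$, and put $k_t=0$ for $t>|\mathbf i|$. Let $Y'$ be obtained from $Y_{\mathbf i}$ by applying $\hom^1$ some number $v$ of times and then $\hom^0$ some number $t$ of times.

The three identifications give $Y'\langle0,1\rangle\simeq D'\langle k_{t+1},r\rangle$. Here $D'$ is obtained from $D$ by applying $\hom^r$ $v$ times and then $\hom^{k_1},\dots,\hom^{k_t}$. This double Segal space has companions by (A2).

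**Step 3: the unit is an equivalence.** By Steps 1 and 2 and Proposition 4.3, each $B_{\mathbf i}$ is Segal and accompanied. Put $A=|D|$. By (2) and Theorem L, each $A_{\mathbf i,\bullet}$ is surjective and $B_{\mathbf i}\simeq N(A_{\mathbf i,\bullet})$. The unit $D\to NA$ is therefore a composite of two equivalences.

**Step 4: $A$ is surjective.** We know that $A_{0,\bullet}$ is surjective. It remains to show, for $\mathbf i\neq0$ and $s=|\mathbf i|-1$, that $A_{\mathbf i^-,t}\to A_{\mathbf i,t}$ is $(s+t)$-surjective.

For $a\in\Theta_s$ we have $\tau_sa=a$. Hence $Y_{\mathbf i^-}$ and $Y_{\mathbf i}$ agree when the variable $a_0$ is restricted to $\Theta_s$, compatibly with $B_{\mathbf i^-}\to B_{\mathbf i}$.

Apply Proposition 4.3 repeatedly. Every iterated $\hom^1$ of $B_{\mathbf i^-}$ receives a levelwise $s$-equivalence from an iterated $\hom^1$ of $Y_{\mathbf i^-}$. The corresponding map for $Y_{\mathbf i}\to B_{\mathbf i}$ is a levelwise $(s+1)$-equivalence. By Lemma 2.2(1)–(3), the map $B_{\mathbf i^-}\to B_{\mathbf i}$ and all its iterated $\hom^1$ are levelwise $s$-surjective.

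Evaluate at $b=[0]$ and use Lemma 3.2. This shows that $A_{\mathbf i^-,\bullet}\to A_{\mathbf i,\bullet}$ satisfies the hypothesis of the following claim.

> Let $F\to F'$ be a map of surjective filtrations of shape $(m)$. Suppose that it and all its iterated $\hom^1$ are $s$-surjective in degree $0$. Then $F_t\to F'_t$ is $(s+t)$-surjective for all $t$.

We prove the claim by induction on $t$. The case $t=0$ is the hypothesis. For $t>0$, the map $F_t\to F'_t$ is surjective on objects because $F_0\to F'_0\to F'_t$ is. Every pair of objects of $F_t$ comes from a pair $x,y$ in $F_0$. The induction hypothesis for $\hom^1_F(x,y)\to\hom^1_{F'}(x,y)$ shows that $F_t\to F'_t$ is $(s+t-1)$-surjective on homs.

This proves the claim and Theorem A. ∎

## 6. Proof of Theorem B

### The precise statement

Let $\mathcal X$ be an ∞-topos and $\mathcal K$ a compactly generated ∞-category. Put $\mathcal K(\mathcal X)=\mathcal K\otimes\mathcal X$, the tensor product of presentable ∞-categories. An object $D$ of it has two equivalent descriptions:

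- a sheaf, that is, a limit-preserving functor $U\mapsto\Gamma(U,D)$ from $\mathcal X^{op}$ to $\mathcal K$;
- a left exact functor $K\mapsto D(K)$ from $(\mathcal K^{c})^{op}$ to $\mathcal X$, where $\mathcal K^c$ denotes the compact objects.

In the second description, inverse image functors act by postcomposition. We call a map ∞-connective if it is so at every compact $K$.

The ∞-categories $\mathcal F$, $\mathcal C$, $\mathrm{Mult}_{\mathbf m}$ and $\mathrm{Filt}_{\mathbf m}$ are compactly generated, because the Segal and completeness conditions involve only finite limits. By (G4) and Lemma 2.1, each $T(a)$ is a finite cell complex. So $N$ preserves filtered colimits, and likewise so does $\Phi_{\mathbf i}$.

We obtain an adjunction
$$|-|:\mathrm{Mult}_{\mathbf m}(\mathcal X)\rightleftarrows\mathrm{Filt}_{\mathbf m}(\mathcal X):N.$$
Both functors, the unit and the counit commute with inverse images, as does $\Phi_{\mathbf i}$. The functors $N$ and $\Phi_{\mathbf i}$ are computed on sections. The functor $|-|$ is the sheafification of the sectionwise realization.

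Being an $n$-category means that certain degeneracy maps are equivalences, and sheafification preserves this. So the adjunction again respects the dimension bounds.

For a set $J$ of maps in $\mathcal K^c$, call $D$ *$J$-injective* if $D(L)\to D(K)$ is an effective epimorphism for every $K\to L$ in $J$. Over spaces, surjectivity of a filtration is such a condition, by Lemma 2.2(1).

Being accompanied is also such a condition. Indeed, the space of choices of an iterated hom and a vertical arrow is a finite limit of values of $D$. So is the space of such choices together with companion data. Both are therefore corepresented by compact objects.

We define *surjective* and *accompanied* over $\mathcal X$ by the same sets $J$. Theorem B asserts that the adjunction restricts to an equivalence between these two classes.

### Two lemmas

**Lemma 6.1.** *Suppose that for every $\mathcal X$, each $J$-injective $D\in\mathcal K(\mathcal X)$ is assigned a map $\eta_D$ in $\mathcal X$, compatibly with inverse images.*

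1. *If $\eta_D$ is always an equivalence over spaces, it is always ∞-connective.*
2. *If $\eta_D$ is always an effective epimorphism over spaces, it is always an effective epimorphism.*

*Proof.* Give $(\mathcal K^c)^{op}$ the finitary topology generated by the maps of $J$ as singleton covers, and let $\mathcal G$ be its ∞-topos of sheaves. The sheafified Yoneda embedding is a $J$-injective object $G$. By [HTT, 6.2.3.20], every $J$-injective object in any ∞-topos is an inverse image of $G$. It suffices to treat $\eta_G$.

The ∞-topos $\mathcal G$ is locally coherent [SAG, A.3.1.3]. Its hypercompletion therefore has enough points, by the Deligne–Lurie theorem [SAG, A.4.0.5]. So a map inverted by all points is ∞-connective, which proves (1).

For (2), apply this to the inclusion of the image of $\eta_G$. An ∞-connective monomorphism is an equivalence. ∎

The next lemma lets us avoid hypercompleteness.

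**Lemma 6.2.** *Let $\sigma:A\to A'$ be an ∞-connective map in $\mathrm{Filt}_{\mathbf m}(\mathcal X)$. If $A$ is surjective and $N\sigma$ is an equivalence, then $\sigma$ is an equivalence.*

*Proof.* Fix $\mathbf i$ and put $s=|\mathbf i|$. A map $V\to V'$ is sectionwise $s$-fully faithful exactly when
$$V(\mathbf D_p)\simeq V(\partial\mathbf D_s)\times_{V'(\partial\mathbf D_s)}V'(\mathbf D_p)\quad\text{for all }p\ge s.$$
Applying Lemma 3.3 to sections shows that both $\Phi_{\mathbf i}A\to A_{\mathbf i}$ and $\Phi_{\mathbf i}A\simeq\Phi_{\mathbf i}A'\to A'_{\mathbf i}$ have this property.

By Lemmas 3.3(2) and 6.1(2), the map $\Phi_{\mathbf i}A(\partial\mathbf D_s)\to A_{\mathbf i}(\partial\mathbf D_s)$ is an effective epimorphism. Base change along it is conservative. Hence $\sigma_{\mathbf i}$ is sectionwise $s$-fully faithful.

An $s$-fully faithful functor of $\omega$-categories is $(s-1)$-truncated on every space of cells. This is clear for $s=0$. For $s>0$, induction shows that it is $(s-2)$-truncated on the spaces of cells of each hom. By completeness, path spaces between objects are unions of components of spaces of $1$-cells. So the map on objects is $(s-1)$-truncated. The assertion for higher cells follows by fibring over pairs of objects.

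Thus each $\sigma_{\mathbf i}(\mathbf D_p)$ is both truncated and ∞-connective, and hence an equivalence. ∎

### The proof

By Theorem A and Lemma 6.1, $N$ and $|-|$ exchange the two classes, and the counit at a surjective filtration is ∞-connective. It suffices to prove that the unit is an equivalence for accompanied $D$. The counit is then inverted by $N$, so Lemma 6.2 applies to it. The case $r=0$ is trivial.

*The case $r=1$.* We first show that each $\Gamma(U,D)$ is accompanied. Choose an iterated hom of it as in (A2), and a vertical arrow $f$. Restricting the chosen objects gives a sheaf $Z$ on $\mathcal X_{/U}$ of double Segal spaces that are complete in the vertical variable.

The extensions of $f$ to maps $\mathrm{Sq}([1])\to Z$ form a sheaf. Its values are empty or contractible by (R2). It is locally nonempty by the hypothesis and (R1). So it is terminal, and $f$ has a companion over $U$.

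Now present $\mathcal X$ as a left exact localization of a presheaf ∞-topos. As a presheaf, $D$ is objectwise accompanied. Its unit in presheaves is therefore an equivalence, by Theorem L. Sheafifying gives the claim.

*The case $r>1$.* Put $B(b)=|D(-,b)|$. By induction, $B(b)$ is surjective and $NB(b)\simeq D(-,b)$. So the Segal maps of $B$ have surjective source and are inverted by $N$.

Over spaces these maps are equivalences, by Step 3 of §5. They are therefore ∞-connective by Lemma 6.1, and equivalences by Lemma 6.2. Thus each $B_{\mathbf i}$ is Segal. It is accompanied by Step 3 of §5 and Lemma 6.1(2).

The case $r=1$ gives $B_{\mathbf i}\simeq N|B_{\mathbf i}|$. By (1) and (2), $D\simeq N|D|$. ∎

## 7. The cubes functor

Call a double Segal space *square* if it is $\mathrm{Sq}(A)$ for a $2$-category $A$. By [L, 3.4.23], this holds exactly when it is complete in both variables, every vertical arrow has a companion, and every horizontal arrow is a companion.

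This description is invariant under reversing both directions. Square objects are also closed under limits, because $\mathrm{Sq}$ is a fully faithful right adjoint.

*Proof of Theorem C.* Fix all variables of $\mathrm{Cb}_r(A)$ except two adjacent ones. The result has the form $\mathrm{Map}(U\otimes[p]\otimes[q]\otimes V,A)$. By (G1), this is $\mathrm{Sq}(A')=\mathrm{Sq}(\tau_2A')$ for some $\omega$-category $A'$. So the two conditions are necessary.

For sufficiency we induct on $r$. The case $r=2$ is the result just quoted. By the Segal condition and closure under limits, the slices of $X$ in two adjacent variables are square for all values of the other variables.

By induction and full faithfulness of $\mathrm{Cb}_{r-1}$, we have $X(-,[q])\simeq\mathrm{Cb}_{r-1}(E_q)$ for a simplicial $(r-1)$-category $E$. Since $\mathrm{Cb}_{r-1}$ reflects limits, $E$ is a complete Segal object.

Put $Z(t,E)_{p,q}=\mathrm{Map}([1]^{\otimes t}\otimes[p],E_q)$. For $t\le r-2$, this is a slice of $X$ in the last two variables, so it is square.

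By (G1) and (G2), $Z(t,\hom^0_E(x,y))$ is obtained from a fibre of $Z(t+1,E)\to Z(t,E)^2$ by reversing both directions. Iterating, $E'\langle0,1\rangle$ is square for every $t$-fold iterated $\hom^0$, say $E'$, with $t\le r-2$. For $t\ge r-1$, all its vertical arrows are identities.

So $E$ is accompanied. By Theorem L, $E\simeq N(E_0\to A)$, where $A$ is an $r$-category and $E_0\to A$ is $0$-surjective.

By Lemma 3.2, each $E'$ as above is $N(E'_0\to A')$, where $E'_0\to A'$ is a $t$-fold hom of $E_0\to A$. Its horizontal arrows are the $1$-cells of $A'$ between objects of $E_0'$. By the proof of Proposition 3.4 and by (R2), the companion of a vertical arrow is its image in $A'$. For $t\le r-2$, every horizontal arrow is a companion. Hence $E_0\to A$ is $(r-1)$-surjective.

Since $E$ is complete and accompanied, $E_0\to A$ is a monomorphism on $k$-cells for $k\le r-1$ [L, Lemma 3.4.18]. Therefore $E_0\simeq\tau_{r-1}A$.

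The formula for $N$ now gives $\mathrm{Map}(U,E_q)\simeq\mathrm{Map}(U\otimes[q],A)$, naturally in $[q]$ and in the $(r-1)$-category $U$. Taking $U=[p_1]\otimes\dots\otimes[p_{r-1}]$ gives $X\simeq\mathrm{Cb}_r(A)$. ∎

Loubaton's recursive condition tests for companions in the underlying double Segal space of every iterated hom. The following example shows that this test is insufficient with three directions. In particular, one cannot restrict to $b=[0]$ in (A1), or to the value $[0]$ in Theorem C.

**Example 7.1.** The triple category $\mathrm{Cb}_3([1])$ consists of the monotone maps $f(x,y,z):[p_1]\times[p_2]\times[p_3]\to[1]$. Let $W$ be the subpresheaf of those maps that are independent of at least one variable.

To check the Segal condition in $x$, take slices $f_0\le\dots\le f_{p_1}$ such that each consecutive pair lies in $W$. Delete repetitions. Each remaining consecutive pair is independent of $y$ or of $z$. An inner slice is nonconstant, so it is independent of at most one of these. Hence the same variable works for all pairs, and $f\in W$. By symmetry $W$ is Segal in each variable. It is complete because its one-variable slices are nerves of posets.

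The three coordinate double categories of $W$ are all $\mathrm{Sq}([1])$, and every $\hom^k$ of $W$ is empty or terminal. So companions exist in every coordinate plane of every iterated hom.

However, consider the vertical arrow $\min(x,z)$ of $W(-,-,[1])$. A companion would have to be $\min(y,z)$, with $\psi=\min(x,y,z)$. This map is not in $W$. So $W$ is not accompanied, and by Proposition 3.4 it is not the nerve of a surjective filtration.
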